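\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\newcommand{\stat}[2]{\par\vspace{.1in}\noindent{\bf #1.} {\em #2}\par\vspace{.1in}}
\begin{document}
\title{Meromorphic functions with values distributed on arbitrary lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a transcendental meromorphic function takes each of four values only on a straight line. Then two of the lines coincide and the function maps this line into a circle, or else the function is elementary. For three values we find all triples of lines which force a conclusion of this kind.
\end{abstract}

A rational function whose zeros and poles lie on one straight line maps this line into a circle of the Riemann sphere. Bergweiler and Eremenko \cite{BE} found the counterpart of this for functions meromorphic in the plane.

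\stat{Theorem A}{If a meromorphic function $f$ takes three values only at real points, then either $f(\R)$ lies in a circle or
\begin{equation}\label{one}
f(z)=\mu\left(\frac{1-e^{i(c_1z-b_1)}}{1-e^{i(c_2z-b_2)}}\right)
\end{equation}
with a fractional-linear $\mu$ and real $b_j,c_j$.}

They deduced that for four values there are no exceptions. We drop the assumption that the line is the same for all values.

\stat{Theorem 1}{Let $f$ be a transcendental meromorphic function and $a_1,\dots,a_4$ distinct points of the sphere. Suppose that all $a_j$-points of $f$ lie on a straight line $L_j$. Then two of the lines coincide and $f$ maps this line into a circle, unless
\begin{equation}\label{two}
f(z)=R(e^{\alpha z},e^{\beta z})\quad\mbox{or}\quad f(z)=R(z,e^{\alpha z}),
\end{equation}
where $R$ is rational, $\alpha\ne0$ and $\beta/\alpha$ is real.

Moreover, if the first alternative fails, then the four lines are not all equal, and every $L_j$ containing more than one $a_j$-point is parallel to the line $\re\alpha z=0$.}

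For four equal lines this is the four-point theorem of \cite{BE}. At the other extreme we have the following.

\stat{Corollary}{If the four lines are distinct, then $f$ has the form $(\ref{two})$. If in addition each $a_j$ has at least two preimages, then the lines are parallel.}

The first alternative contains many functions. An example is any meromorphic Blaschke product for the upper half-plane with collinear zeros. Both forms in (\ref{two}) occur with four distinct lines. The function
$$f(z)=\frac{(z-3i)e^{iz}+i/2}{z+3i}$$
has one pole. If $h$ is any of the three real roots of $4|h|=e^h$, then $f(z)=1/(4h)$ means $e^{iz}(z-3i)/(z+3i-2ih)=1/(4h)$. As $h<3$, comparing moduli gives $\im z=h$. For a second example take
$$f(z)=\frac{\sin\pi z+2\epsilon\sin(z-i\eta)}{\cos\pi z+\epsilon\cos(z-i\eta)},\qquad 0<\epsilon\ll\eta\ll1 .$$
The equation $\tanh\pi h=2\tanh(h-\eta)$ has three real roots, and $\coth\pi h=2\coth(h-\eta)$ gives a fourth number $h$. With $w=z-ih$, the corresponding equations $f=i\tanh\pi h$ and $f=i\coth\pi h$ become $\sin\pi w+\epsilon'\sin w=0$ and $\cos\pi w+\epsilon'\cos w=0$ with small real $\epsilon'$. These have only real roots. We do not attempt to list the rational functions $R$ which can occur.

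For three values the answer depends on the lines. Theorem A extends as follows.

\stat{Theorem 2}{Suppose that a meromorphic function $f$ takes two values only on $\R$, and a third value only on a line $L$ which meets $\R$. Then $f$ maps $\R$ or $L$ into a circle, unless it has the form $(\ref{one})$.}

The function $e^{(1+i)z}$ shows that $L$ is needed in the conclusion. For every other triple of lines there is no such result. In particular, the number four in Theorem 1 cannot be lowered.

\stat{Theorem 3}{Suppose that the lines $L_1,L_2,L_3$ are distinct, or that $L_1=L_2$ and $L_3$ is a different line parallel to them. Then there is a transcendental meromorphic function, not of the form $(\ref{two})$, whose zeros, poles and $1$-points lie on $L_1,L_2,L_3$ respectively, and which maps none of these lines into a circle.}

Earlier results with different lines mostly concern entire functions. Baker \cite{B1} characterized the exponential function by having every value distributed on a line. Kobayashi \cite{K1} showed that a transcendental entire function with three non-collinear finite values of this kind is a quadratic polynomial in $e^{\alpha z}$. Two finite values on parallel lines were treated by Kobayashi \cite{K2} and Baker \cite{B2}. Intersecting lines were treated by Bergweiler, Eremenko and Hinkkanen \cite{BEH}, who completed work of Milloux. For transcendental meromorphic functions, three values can be distributed on three distinct {\em rays} from the origin only if the rays are equally spaced \cite{BE3}. Theorem 3 shows that lines behave differently. Recent work on real functions satisfying the hypothesis of Theorem A is found in \cite{E}.

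Several ideas below come from these papers. Subharmonic limits, and the counting of $1$-points which ends the proof of Theorem 2, are used in a similar way in \cite{BEH}. The normality argument in Lemma 3 is a variant of \cite[Theorem 1.3]{BE2}. Comparing and averaging the arguments of Taylor coefficients is the method of \cite[Proposition 3.1]{BE3}, where it is credited to Nazarov. When the zeros lie on a whole line, the coefficients may vanish or change sign, and Lemmas 5 and 6 deal with this.
\vspace{.1in}

We use standard facts on entire and meromorphic functions \cite{GO,L}. Put $g^*(z)=\overline{g(\bar z)}$, and $g^L=\overline{g\circ\sigma}$ if $\sigma$ is the reflection in a line $L$. The upper and lower half-planes are $H^+$ and $H^-$. Schottky's theorem is used in the following form \cite{A}. If $g$ omits $0,1,\infty$ in a simply connected domain with hyperbolic distance $\rho$ (of curvature $-1$), then
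\begin{equation}\label{sch}
1+\log^+|g(z)|\le Ce^{\rho(z,w)}\left(1+\log^+|g(w)|\right).
\end{equation}
Given finitely many lines, $\delta(z)$ is the minimum of $1$ and the distance from $z$ to their union. The first lemma is of a well-known type, compare \cite{D}.

\stat{Lemma 1}{If $w\geq0$ is subharmonic near the closed unit disk and $w\le M\delta^{-p}$, then $w(0)\le CM$, where $C$ depends only on $p$ and the number of lines.}

{\em Proof.} Let $K=\sup_{|z|<1}(1-|z|)^pw(z)$. In the disk of radius $r=(1-|z|)/2$ about $z$ we have $w\le Kr^{-p}$. We also have $w\le M(\epsilon r)^{-p}$ outside a subset of relative area $O(\epsilon)$. The mean value inequality gives $K\le2^p(M\epsilon^{-p}+O(\epsilon)K)$, and we take $\epsilon$ small.

\stat{Lemma 2}{If the zeros and poles of $g$ are real and its $1$-points lie on a line $L$, then $g=e^{ih}g^*$ with a real polynomial $h$.}

{\em Proof.} The identity holds with a real entire $h$. The lines $\R,L,\overline L$ cut the plane into convex polygons. In each of them the hyperbolic distance from $z$ to a fixed point is $O(1+|z|+\log(1/\delta(z)))$. By (\ref{sch}), $|\im h|\le Ce^{C|z|}\delta^{-p}$, so $h$ has exponential type by Lemma 1. In a closed sector containing none of the directions of the lines, that distance is $O(\log|z|)$ for large $z$. So $h$ has polynomial growth on all but finitely many rays from $0$. By the Phragm\'en--Lindel\"of theorem it is a polynomial.
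\vspace{.1in}

In Lemmas 3, 4 and 6, $f$ satisfies the hypotheses of Theorem 1.

\stat{Lemma 3}{If the first alternative of Theorem $1$ fails, then $T(r,f)=O(r)$.}

{\em Proof.} If three lines coincide, this follows from Theorem A. Otherwise we show that the spherical derivative $f^\#$ is bounded. By Montel's theorem we need only consider a neighborhood of a double line, say $L_1=L_2=\R$. Let $a_3=0$, $a_4=\infty$, and let $g$ be the fractional-linear transform of $f$ in which $a_1,a_2,a_3$ become $0,\infty,1$. The polynomial $h$ of Lemma 2 is not constant, since $f(\R)$ lies in no circle.

Let $x_k$ be real, $|x_k|\to\infty$. The functions $f_k(z)=f(x_k+z)$ omit $0$ and $\infty$ in a fixed disk about $0$. We may assume that they converge in its upper and lower halves. If both limits were constants from $\{0,\infty\}$, then $e^{ih(x_k+z)}$ would tend to a finite non-zero constant in the upper half. Then $h'(x_k+z)\to0$, which is impossible. So, replacing $f$ by $1/f$ if necessary, neither limit is $\infty$. By (\ref{sch}) and Lemma 1, the $f_k$ are bounded near $0$. Thus $f^\#$ is bounded.

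Montel's theorem also bounds $f^\#(z)$ by a constant divided by the distance from $z$ to the lines. So the integral of $(f^\#)^2$ over $|z|<r$ is $O(r)$, which proves the Lemma.
\vspace{.1in}

Suppose now that $T(r,f)=O(r)$. Let $F$ be a pair of entire functions of order at most $1$, without common zeros, whose ratio is $f$. There are pairwise non-proportional linear forms $\ell_j$ on $\C^2$ such that the zeros of $F_j=\ell_j(F)$ are the $a_j$-points. We are free to multiply $F$ by $e^{\lambda z}$, and each $\ell_j$ by a constant. Failure of the first alternative implies:
\begin{quote}
$(*)$ If $L_i=L_j$ and $i\neq j$, then no non-zero constant multiple of $F_i/F_j$ is real on $L_i$.
\end{quote}
Let $z_k$ be the zeros of $F_j$, and $e^{bz}$ the exponential factor in its Hadamard product of genus $1$. Put $s_j(r)=b+\sum_{0<|z_k|\le r}1/z_k$. As there are $O(r)$ zeros in $|z|\le r$,
\begin{equation}\label{lin}
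\int_0^{2\pi}\left|\log|F_j(re^{it})|-\re\left(s_j(r)re^{it}\right)\right|dt=O(r).
\end{equation}
So $F_j$ has exponential type if $s_j$ is bounded (Lindel\"of's theorem).

We identify a difference operator $\Delta g(z)=\sum d_kg(z+c_k)$ with its symbol $\Delta(\lambda)=\sum d_ke^{c_k\lambda}$. If $L_j$ is the horizontal line $\im z=h_j$, put $\tau_jg(z)=g(z+2ih_j)$. Comparing zeros, and then moduli on $\overline{L_j}$, we find
\begin{equation}\label{refl}
F_j^*=\epsilon_je^{im_jz}\tau_jF_j,\qquad m_j\in\R,\quad\epsilon_j\ne0 .
\end{equation}
The function $F_j$ is real on $L_j$ exactly when $F_j^*=\tau_jF_j$. Multiplying $F$ by $e^{icz}$ with real $c$ subtracts $2c$ from every $m_j$.

Write $(F_3,F_4)^T=A(F_1,F_2)^T$. No entry of $A$ or $A^{-1}$ vanishes. If $F_1$ and $F_2$ are real on distinct horizontal lines $L_1$ and $L_2$, then
\begin{equation}\label{M}
F_3^*=M_{33}F_3+M_{34}F_4,\qquad F_4^*=M_{43}F_3+M_{44}F_4,
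\end{equation}
where $M=\bar A\diag(\tau_1,\tau_2)A^{-1}$. Each entry of $M$ is a combination of $\tau_1$ and $\tau_2$ with two non-zero coefficients, and $\det M$ is a non-zero multiple of $\tau_1\tau_2$.

\stat{Lemma 4}{Suppose that all $L_j$ are horizontal, $T(r,f)=O(r)$, and $(*)$ holds. Then the lines are not all equal, and $f$ has the form $(\ref{two})$ with purely imaginary $\alpha$.}

{\em Proof.} Let $\psi_j=F_j'/F_j$. As $y\to+\infty$, the Hadamard product gives $\psi_j(iy)=s_j(y)+O(1)$, $\im s_j(y)=O(1)$ and $\psi_j'(iy)=O(1/y)$. So for fixed real $t$,
\begin{equation}\label{shift}
F_j(iy+it)/F_j(iy)=e^{it\psi_j(iy)}(1+o(1)),
\end{equation}
and this is bounded away from $0$ and $\infty$. By (\ref{refl}), $|F_j(-iy)|\asymp e^{-m_jy}|F_j(iy)|$. Number the values so that $m_4\le m_1\le m_2\le m_3$. Estimating $\|F\|$ first by $F_1,F_4$ and then by $F_2,F_3$, we get
$$ce^{-m_1y}\le\|F(-iy)\|/\|F(iy)\|\le Ce^{-m_2y}.$$
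So $m_1=m_2$, and we may assume that both vanish and that $F_1,F_2$ are real on their lines. By $(*)$, $L_1\ne L_2$, and (\ref{M}) holds. If $m_4=0<m_3$, we replace $z$ by $-z$ and interchange the indices $3$ and $4$. Three cases remain, and we put
$$\Delta=\begin{cases}\det\left(M-\diag(\epsilon_3\tau_3,\epsilon_4\tau_4)\right)&\mbox{if }m_4=0=m_3,\\
M_{33}-\epsilon_3\tau_3&\mbox{if }m_4<0=m_3,\\
M_{33}&\mbox{if }m_4<0<m_3.\end{cases}$$
These operators have at most six, three and two terms, and they are not zero. In the first case this is because the lines are distinct by $(*)$, so the term $\tau_i\tau_j$ with the largest $h_i+h_j$ cannot cancel.

In the first case $\Delta F_3=\Delta F_4=0$. In the others, (\ref{refl}), (\ref{shift}) and the second equation (\ref{M}) give $F_4(iy)=o(F_3(iy))$. The first equation then gives $(\Delta F_3)(iy)=o(F_3(iy))$. In all cases $\Delta(\psi_3(iy))\to0$. The curve $\psi_3(iy)$ lies in a horizontal strip. If it were unbounded, a limit of real translates of $\Delta(\lambda)$ would vanish on a continuum. But such a limit is a non-zero exponential sum. So $s_3$ is bounded and $F_3$ has exponential type. As $T(r,f)=O(r)$, all $F_j$ have exponential type.

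Write $F_3=\oint e^{i\xi z}p(\xi)\,d\xi$ and $F_4=\oint e^{i\xi z}q(\xi)\,d\xi$, with Borel transforms $p,q$ holomorphic near $\infty$. In the first case $\Delta(i\xi)p$ and $\Delta(i\xi)q$ are entire. In the others, (\ref{M}) gives, modulo entire functions,
\begin{align*}
E_3(\xi)p(\xi-m_3)&=M_{33}(i\xi)p(\xi)+M_{34}(i\xi)q(\xi),\\
E_4(\xi)q(\xi-m_4)&=M_{43}(i\xi)p(\xi)+M_{44}(i\xi)q(\xi),
\end{align*}
where $E_j(\xi)=\epsilon_je^{-2h_j(\xi-m_j)}$. These equations express $q(\xi)$, and then $\Delta(i\xi)p(\xi)$, through values of $p$ and $q$ a fixed distance to the left, with entire coefficients. Starting from a left half-plane, we continue $p$ and $q$ meromorphically to $\C$. So in all cases $p$ and $q$ are rational, and the $F_j$ are exponential polynomials.

An exponential polynomial with zeros on a horizontal line has its exponents on a vertical line. Since any three $F_j$ satisfy a linear relation with non-zero coefficients, this line is the same for all $j$. Multiplying $F$ by a real exponential, which preserves the form of our equations, we make all poles of $p,q$ real. Let $\nu(\xi)$ be the order of the pole of the pair $(p,q)$ at $\xi$, and $\kappa(\xi)$ the order of the zero of $\Delta(i\xi)$. By Rolle's theorem, a sum of $k$ real exponentials has at most $k-1$ real zeros, counting multiplicity. Taking real or imaginary parts extends this to complex coefficients.

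In the first case $\nu\le\kappa$, so $\sum\nu\le5$. Also $\nu(-\xi)=\nu(\xi)$ by (\ref{refl}). So either there is just one positive pole, or there are two and all poles are simple. This gives (\ref{two}).

In the second case $\nu(\xi)\le\kappa(\xi)+\nu(\xi+m_4)$ and $\sum_\R\kappa\le2$. So either the poles lie in one coset of $m_4\Z$, or they lie in two cosets and are simple. Again (\ref{two}) follows.

In the third case $\nu(\xi)\le\kappa(\xi)+\max\{\nu(\xi+m_4),\nu(\xi-m_3)\}$ and $\sum_\R\kappa\le1$. So the poles are simple and lie in one coset of $m_3\Z+m_4\Z$. This proves the Lemma.
\vspace{.1in}

Next we consider the space $E$ of entire functions of minimal exponential type, that is, with $|g^{(n)}(0)|^{1/n}\to0$. A power series $U$ with positive radius of convergence acts on $E$ as $U(d/dz)$. We call $U$ a {\em unit} if $U(0)\ne0$. Translations are units. We say that $g\in E$ has {\em direction} $\theta$ (mod $\pi$) if $g$ is transcendental, is real on a line parallel to $e^{i\theta}\R$, and has all its zeros on that line. By Laguerre's theorem, its derivatives have the same property up to constant factors.

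Fix a sequence of integers $m\to\infty$ and write $g[n]=g^{(m+n)}(0)$ for $n\geq0$. In Lemmas 5 and 6, limits refer to $m\to\infty$ with $n$ fixed. We call $n$ a {\em peak} of $g$ if $g[n]\ne0$ and
$$|g[n+k]|\le\epsilon^k|g[n]|\quad\mbox{for all }k\ge1,\qquad\mbox{where }\epsilon=\epsilon(m)\to0.$$
The same definition applies to vector functions. For a transcendental $g$ we can make $0$ a peak by choosing $m$ to maximize $\epsilon^{-m}|g^{(m)}(0)|$ and letting $\epsilon\to0$. By a diagonal process we assume that all arguments and unit vectors below converge, and that a number which is not a peak does not become one along a subsequence. At a peak, $(Ug)[n]=(U(0)+o(1))g[n]$. If $U$ is a unit, then $g$ and $Ug$ have the same peaks.

\stat{Lemma 5}{Let $g$ have direction $\theta$. Then there is $\varphi$ such that $\arg g[n]\to\varphi-n\theta\pmod\pi$ at every peak. If $n$ is a peak and $n+1$ is not, then $n+2$ is a peak,
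$$g[n+1]=O(g[n+2])\quad\mbox{and}\quad\arg\frac{g[n+2]}{g[n]}\to\pi-2\theta\pmod{2\pi}.$$}

{\em Proof.} By the remarks on units we may translate the line to pass through $0$, and then rotate it to $\R$. The first statement is now clear. For the second, write
$$G(z)=\frac{g^{(m+n)}(z)}{g[n]}=\sum_k\frac{b_kz^k}{k!}=e^{b_1z}\prod_k\left(1-\frac z{x_k}\right)e^{z/x_k}.$$
The $b_k$ and $x_k$ are real, $|b_k|\le\epsilon^k$, and $b_1^2-b_2=\sum x_k^{-2}\ge0$. Put $t=\max\{|b_1|,|b_2|^{1/2}\}$, so that $0<t\le\epsilon$. From $|(1-w)e^w|\le e^{|w|^2/2}$ we get $|G(z)|\le\exp(t|z|+t^2|z|^2)$. Cauchy's inequality gives $|b_k|\le(2kt)^k$ for $k\ge3$. Hence
$$|b_k|=|b_k|^{3/k}|b_k|^{1-3/k}\le8k^3t^3\epsilon^{k-3},\qquad k\ge3 .$$
If $b_2=o(b_1)$ along a subsequence, then $t^2=o(b_1)$, and this estimate makes $n+1$ a peak. So $b_1=O(b_2)$. Then $b_1^2=o(b_2)$, so $b_2<0$ and $t^2=|b_2|$. The same estimate now makes $n+2$ a peak. This proves the Lemma.

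\stat{Lemma 6}{Suppose that the four lines are distinct and not all parallel. Then it is impossible that every $F_j$ belongs to $E$ and is real on $L_j$.}

{\em Proof.} Assume the contrary, and let $\theta_j$ be the direction of $L_j$.

1. Differentiation is invertible on $E/\C[z]$. So this quotient is a vector space over the field $K$ of meromorphic germs at $0$. Let $W$ be the subspace spanned by the $F_j$. If two functions having directions are proportional over $K$, then modulo polynomials one is a unit applied to a derivative of the other. Lemma 5 at two successive peaks shows that their directions are equal.

No three lines are parallel. Indeed, if $L_1,L_2,L_3$ are horizontal, (\ref{M}) gives $(\tau_3-M_{33})F_3=M_{34}F_4$, with non-zero operators on both sides. Since $F_3,F_4$ are not both polynomials, both are transcendental, and $L_4$ is horizontal too. It follows that no $F_j$ is a polynomial, for otherwise the other three would be proportional in $W$. So $F_j$ has direction $\theta_j$, and $\dim W=2$.

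2. Choose the sequence $m$ so that $0$ is a peak of $F$. Let $S$ be the set of peaks of $F$, and put $w_n=\lim F[n]/\|F[n]\|$ for $n\in S$. If $\ell_j(w_n)\ne0$, which is true for at least three $j$, then $n$ is a peak of $F_j$. A common peak of two of the $F_j$ belongs to $S$. So if $n\in S$ and $n+1\notin S$, Lemma 5 applies to two of the $F_j$ and gives
\begin{equation}\label{gap}
n+2\in S,\qquad\|F[n+1]\|=O(\|F[n+2]\|).
\end{equation}
In this situation $n+1$ is not a peak of any $F_j$ with $\ell_j(w_{n+2})\ne0$.

Say that a linear form $\ell$ has direction $\theta$ if, for some $\varphi$, the numbers $t_n=e^{i(n\theta-\varphi)}\ell(w_n)$, $n\in S$, are real, and $t_nt_{n+2}\le0$ whenever $n+1\notin S$. By Lemma 5, $\ell_j$ has direction $\theta_j$. We note two consequences.

(a) Let $n<n'$ be successive elements of $S$. A finite non-zero ratio $\ell(w_{n'})/\ell(w_n)$ determines the direction of $\ell$. As no three lines are parallel, $w_n$ and $w_{n'}$ are not proportional. So no non-zero form vanishes at both.

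(b) If $0<n\in S$ and $n+1\notin S$, then $n$ is a peak of every $F_j$. Indeed, let $\ell_j(w_n)=0$. By (a), the preceding element of $S$ is a peak of $F_j$, while $n+1$ is not. Lemma 5 forces $n$ to be one.

3. {\em If three of the lines have, after a rotation, the directions $0$, $\pi/2$ and $\pm\pi/4$, then $S\ne\{0,2,4,\dots\}$.} Suppose otherwise. Let $G_1,G_2,G_3$ be constant multiples of the corresponding functions with $G_1+G_2+G_3=0$. We may assume that $m$ is constant modulo $4$. By (b), each even $n>0$ is a peak of each $G_j$. The limit $\Lambda_j(n)$ of the line $G_j[n]\R$ therefore does not depend on the choice of origin. If the origin lies on the line of $G_j$, then $G_j[n]\in\Lambda_j(n)$ exactly. Placing the origin at the intersection of two lines, we see that if two of the $\Lambda_j(n)$ coincide, then all three do.

Passing from $n$ to $n+2$ preserves $\Lambda_1,\Lambda_2$ and turns $\Lambda_3$ through a right angle. So no two ever coincide. Hence none of the three forms vanishes at any $w_n$ with $n>0$, and the values $X,Y$ of the first two are linearly independent over $\R$. In passing from $n$ to $n+4$, both $X$ and $Y$ are multiplied by positive numbers, and $X+Y$ by a negative number. This is absurd.

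4. {\em There are no four pairwise non-proportional forms with distinct directions, three of which are among the $\ell_j$.} Let $k_1,\dots,k_4$ be such forms, with directions $\vartheta_j$. The quadratic forms $k_j^2$ satisfy a linear relation with non-zero coefficients, so
$$\sum_j c_jk_j(v)k_j(w)=0\quad\mbox{for all }v,w,\qquad c_j\ne0 .$$
Take $(v,w)=(w_n,w_n)$ if $n\in S$, and $(v,w)=(w_{n-1},-w_{n+1})$ otherwise. For every $n\ge0$ we obtain
$$\sum_jp_je_j(n)=0,\qquad e_j(n)=e_j(0)e^{-2in\vartheta_j},\quad|e_j(0)|=1,$$
with weights $p_j\ge0$ depending on $n$. At most two weights vanish, and at most one if $n\in S$. Let the largest be $p_1=1$, say. Then $p_2+p_3+p_4\ge1$, and
$$\Bigl|\sum_je_j(n)\Bigr|=\Bigl|\sum_{j\ge2}(1-p_j)e_j(n)\Bigr|\le3-(p_2+p_3+p_4)\le2 .$$
But the almost periodic sequence $|\sum e_j(n)|^2$ has mean $4$. So equality holds throughout, for every $n$. For $n\in S$ this forces $p_2,p_3,p_4<1$, and then $e_2=e_3=e_4=-e_1$. Thus the $e_j(n)$ lie on one line through $0$ for $n\in S$. As the four directions are distinct, $S$ cannot contain two consecutive integers. So $S=\{0,2,4,\dots\}$, and the $\vartheta_j$ differ by multiples of $\pi/4$. This contradicts step 3.

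5. By step 4, two lines are parallel. We assume that $\theta_1=\theta_2=0$, so $\theta_3,\theta_4\ne0$. Taking $F_1,F_2$ as the coordinates of $F$ makes the $w_n$ real. We claim that $\theta_4=\pm\theta_3$.

Suppose not. We may assume that $\theta_3\ne\pi/2$. The forms $\ell_1,\ell_3,\bar\ell_3,\ell_4$ have the distinct directions $0,\theta_3,-\theta_3,\theta_4$, where the bar conjugates the coefficients. By step 4, and since $\ell_1$ is real, $\bar\ell_3$ is proportional to $\ell_3$ or $\ell_4$. So $\bar\ell_3$ has two directions, and by (a) it vanishes at exactly every second element of $S$. As the $w_n$ are real, some constant multiple $G$ of $F_3$ is a real combination of $F_1$ and $F_2$.

Let $n>0$ and $\ell_3(w_n)=0$. Suppose that $n+1\notin S$. Then $n$ and $n+2$ are peaks of $G$, by (a) and (b). The functions $F_j(z+ih_j)$, $j=1,2$, are real, so Taylor's formula and (\ref{gap}) give
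$$\im G[n]=O(\|F[n+2]\|)=O(G[n+2])=o(G[n]).$$
Thus the arguments of both $G[n]$ and $G[n+2]$ tend to $0$ modulo $\pi$. This contradicts Lemma 5, as $2\theta_3\notin\pi\Z$. So $n+1\in S$.

Let $n'$ be the next element of $S$ with $\ell_3(w_{n'})=0$. Then $d=n'-n$ is $2$ or $3$, and $n'+1\in S$. The ratio $\ell_3(w_{n'+1})/\ell_3(w_{n+1})$ is real and non-zero, and $\ell_4(w_{n'})/\ell_4(w_n)=\pm1$. Hence $d\theta_3,d\theta_4\in\pi\Z$. So $d=3$ and $\theta_4=\pm\theta_3$, which proves the claim.

6. Put $\Gamma=e^{i\theta_3}\R$ and $x=e^{2i\theta_3}\neq1$. The space $W$ is invariant under $g\mapsto g^*$. It also has a basis of two functions real on lines parallel to $\Gamma$. This is $F_3,F_4$ if $\theta_4=\theta_3$, and otherwise it is $F_3,F_4^*$, since $M_{44}\ne0$. So $W$ is invariant under $g\mapsto g^\Gamma$, and hence under the rotation $\Omega g(z)=(g^\Gamma)^*(z)=g(xz)$.

For each $j$ we therefore have a relation $\sum_{k=0}^2U_k\Omega^kF_j=0$ in $W$, with power series $U_k$ not all vanishing at $0$. At the peaks of $F_j$ it gives $\sum U_k(0)x^{k(m+n)}\to0$. So $x^n$ takes at most two values on these peaks. As successive peaks differ by at most $2$, $x$ is a root of unity of order $N\le4$. If $N=4$, no $F_j$ has two consecutive integers as peaks, and thus $S=\{0,2,4,\dots\}$.

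If $V$ is a basis of $W$, written as a column, and $\Omega V=BV$, then $\Omega^N=1$ gives
\begin{equation}\label{coc}
B(\lambda/x^{N-1})\cdots B(\lambda/x)B(\lambda)=I .
\end{equation}

Let $\theta_4=\theta_3$ and $V=(F_1,F_2)^T$. Then $B=A^{-1}D_2\bar AD_1$, where each $D_k$ is diagonal with two different exponentials as entries. Let $\lambda\to\infty$ on a generic ray, and divide each diagonal factor in (\ref{coc}) by its larger entry. These factors tend to coordinate projections. As no entry of $A^{-1}$ or $\bar A$ vanishes, the product tends to a matrix of rank one. But it is a scalar matrix, a contradiction.

Let $\theta_4=-\theta_3\ne\theta_3$. Then $N\neq2$, and step 3 excludes $N=4$. So $N=3$. Put the origin at $L_3\cap L_4$ and take $V=(F_3,F_4^*)^T$. Then $\Omega V=(F_3^*,F_4)^T$, and (\ref{M}) gives
$$B=\frac1{M_{44}}\begin{pmatrix}\det M&M_{34}\\-M_{43}&1\end{pmatrix},\qquad\det B=\frac{M_{33}}{M_{44}} .$$
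The zeros of $M_{33}$ and $M_{44}$ form horizontal arithmetic progressions. At a large zero $\lambda$ of $M_{44}$ the matrix $B$ has a pole, while it is holomorphic and invertible at $\lambda/x$ and $\lambda/x^2$. This contradicts (\ref{coc}) and proves the Lemma.
\vspace{.1in}

{\em Proof of Theorem 1.} Suppose that the first alternative fails. Then $T(r,f)=O(r)$ by Lemma 3, and $(*)$ holds. By Lemma 4 we may assume that the lines are not all parallel. Let $\Gamma_j$ be the line through $0$ parallel to $L_j$. The differences $s_i-s_j$ are bounded by (\ref{lin}), and $s_j$ stays at a bounded distance from $\overline{\Gamma_j}$. So the $s_j$ are bounded, and $F$ has exponential type.

Let $g\not\equiv0$ have exponential type. Every sequence $r_k\to\infty$ has a subsequence along which $r_k^{-1}\log|g(r_kz)|$ converges in $L^1_{\rm loc}$ to a subharmonic function, which also majorizes the pointwise upper limit \cite[Theorem 4.1.9]{H}. This {\em limit function} is at most $C|z|$ and vanishes at $0$. Translating $g$ does not change it.

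Let $u_j$ be limit functions of the $F_j$ along a common sequence. Then $u=\max\{u_i,u_j\}$ is the same for all pairs $i\ne j$. Off $\Gamma_j$, the function $u_j$ is harmonic and the convergence is locally uniform. So for every difference operator $\Delta$,
\begin{equation}\label{sym}
(\Delta F_j/F_j)(r_kz)\to\Delta(2\,\partial u_j/\partial z),\qquad z\notin\Gamma_j .
\end{equation}

Suppose first that $u$ is harmonic for every sequence. Then $u$ is linear, and $u_j=u$ by the maximum principle. We have $F_j^{L_j}=c_je^{\gamma_jz}F_j$, so $u(\sigma_jz)-u(z)=\re\gamma_jz$, where $\sigma_j$ is the reflection in $\Gamma_j$. Two different reflections determine $u$, so $u$ does not depend on the sequence. Multiplying $F$ by an exponential we achieve $u=0$ and $\gamma_j=0$. Then $F_j\in E$, and $F_j$ may be taken real on $L_j$. The lines are distinct by $(*)$, contrary to Lemma 6.

So we can fix a sequence for which $u$ is not harmonic. In a disk where three of the $u_j$ are harmonic, two of them agree at each point. Hence two agree identically, and $u$ is harmonic there. The Riesz measure of $u$ has no atom at $0$, so it charges a ray common to two of the $\Gamma_j$. We assume that this is the positive ray, and that $\Gamma_1=\Gamma_2=\R\ne\Gamma_4$.

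Put $v_j=u-u_j\ge0$. In a domain where $u$ is harmonic the $v_j$ are superharmonic. So at most one of them is positive throughout the domain, and the others vanish there.

We claim that $u$ is harmonic in $H^\pm$. This is clear unless $\Gamma_3=\Gamma_4$. In that case $u_3-u_4$ takes both signs near the positive ray, since $\max\{u_3,u_4\}$ is not harmonic there. So $v_3$ is positive in one of the two adjacent sectors, and $v_4$ in the other. If a ray of $\Gamma_3$ were charged, the same argument would make $v_1$ or $v_2$ positive in one of these sectors. This is impossible, and the claim follows.

Call $j$ {\em deficient} in $H^\pm$ if $v_j>0$ there. If $L_j$ is not horizontal, then $u_j\ne u$, so $j$ is deficient somewhere. At least two indices are deficient nowhere. We renumber so that $1$ and $2$ are among them, keeping $\Gamma_4\ne\R$. For every such index, (\ref{refl}) gives $u(\bar z)-u(z)=-m_j\im z$. So we can normalize $F$ to make all these $F_j$ real on their lines, with $u(\bar z)=u(z)$. By $(*)$, $L_1\ne L_2$, and (\ref{M}) holds.

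Suppose that $4$ is deficient in both half-planes. Writing $F_4=F_1+cF_2$, we have $F_4^*-\tau_1F_4=(\bar c\tau_2-c\tau_1)F_2$. At the points $r_kz$ with $z\in H^+$, the left side is $o(F_2)$. By (\ref{sym}), $2\,\partial u/\partial z$ is a zero of the symbol of $\bar c\tau_2-c\tau_1$. These zeros are real and isolated. So $u=\lambda\re z$ in $H^+$, and by symmetry everywhere, a contradiction.

Thus $4$ is deficient in just one half-plane, say $H^-$. Either $3$ is deficient in $H^+$, or it is deficient nowhere and $F_3^*=\tau_3F_3$. Accordingly we use one of the following consequences of (\ref{M}):
$$M_{44}F_4=F_4^*-M_{43}F_3,\qquad(\det M-\tau_3M_{44})F_4=(M_{33}-\tau_3)F_4^* .$$
The left side is $\Delta F_4$, where $\Delta\ne0$ has at most three terms. In $H^+$, every term on the right has a limit function smaller than $u=u_4$. By (\ref{sym}), $u_4$ is linear in $H^+$. Being harmonic on each side of $\Gamma_4$, it is linear in $\C$.

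If $\Delta F_4\not\equiv0$, a limit function of $\Delta F_4$ is at most $u_4$ and equals $u_4$ at $0$. So it equals $u_4$ everywhere, which is false in $H^+$. Hence $\Delta F_4=0$. As in Lemma 4, the Borel transform shows that $F_4$ is an exponential polynomial. It has only one exponent, since $u_4$ is linear. The zeros of $\Delta(\lambda)$ are at most double, so $F_4=(az+b)e^{\lambda z}$.

This argument applies to every non-horizontal $L_j$. So each such line contains at most one $a_j$-point, and we replace it by a horizontal line containing all $a_j$-points. Condition $(*)$ survives: for such $j$ and any $i\neq j$, the function $u_i-u_j$ is positive in exactly one half-plane, so no multiple of $F_i/F_j$ is real on a horizontal line. Lemma 4 now completes the proof of Theorem 1. The Corollary is immediate.
\vspace{.1in}

{\em Proof of Theorem 2.} Let the zeros and poles be real and the $1$-points lie on $L$. We assume that $0\in L$ and, by Theorem A, that $L\ne\R$. By Lemma 2, $f=e^{ih}f^*$. If $h$ is constant we are done, so let $d=\deg h\ge1$. By (\ref{sch}),
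$$\bigl|\log|f|\bigr|+\bigl|\log|f-1|\bigr|\le C|z|^p\delta(z)^{-p},\qquad|z|\ge1 .$$
In a distant disk of radius $1$, either $f$ or $1/(f-1)$ is holomorphic. Lemma 1 and Jensen's formula thus give polynomial bounds for the numbers of zeros, poles and $1$-points. So $f$ has finite order. Put
$$\Phi=\frac{f-1}{f^*-1},\quad\Psi=e^{-ih}\Phi,\qquad\mbox{so that}\quad f=\frac{1-\Phi}{1-\Psi}.$$
The zeros of $\Phi$ lie on $L$ and its poles on $\overline L$. We have $|\Phi|=1$ on $\R$, and $\Phi(x)=1$ at every real $x\ne0$ with $h(x)\in2\pi\Z$.

Far out in a narrow sector about either real half-axis, $\zeta=h(z)/2\pi$ is a conformal coordinate. There $\Phi=e^{2\pi i\chi(\zeta)}$, where $\chi$ has polynomial growth by Lemma 1, and takes integer values at integers. The differences of $\chi$ of high order tend to $0$, so they eventually vanish at the integers. Thus $\chi$ agrees at distant integers with a real polynomial $P$. Schwarz's lemma, in disks of radius proportional to $|\zeta|$, gives $\chi-P=O(e^{-c|\zeta|})$ in a narrower sector. There are two cases.

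1. For one of the half-axes, neither $P(\zeta)$ nor $P(\zeta)-\zeta$ is constant. Their leading coefficients have the same sign, since a linear $P$ has integer slope. So in some narrow sector on one side of the half-axis, $\Phi$, $\Psi$ and hence $f-1$ are $O(e^{-c|z|^d})$. Replacing $f$ by $f^*$ if necessary, we assume that this sector lies in $H^+$.

Let $G$ be the branch of $\log f$ in $H^+$ which tends to $0$ in this sector. By Lemma 1, $G/z^p$ is bounded in $\im z>2$ for some $p$. As $G\not\equiv0$, we must have $d=1$. By the two-constants theorem, $G\to0$ in every closed sector in $H^+$. The distant $1$-points of $f$ in $H^+$ are thus zeros of $G$, and the Blaschke condition gives $\sum1/|z_k|<\infty$ for them. Along rays in $H^+$, $f^*=e^{-ih}f$ tends to $0$ or $\infty$. So $f$ has finitely many $1$-points in $H^-$, and $\Phi\to0$ along rays in $H^+$.

Hence $\Phi=e^{iq}Q/Q^*$, where $Q$ has genus zero and $q$ is a real polynomial. The decay in $H^+$ forces $\deg q\le1$. With $\omega=2\pi/h'$, the function $\Phi(z+\omega)/\Phi(z)$ has characteristic $o(r)$ and equals $1$ on an infinite arithmetic progression. So it is identically $1$. A function with a real period cannot have zeros on $L$ only, unless it has none. So $\Phi$ has no zeros or poles, and $f$ has the form (\ref{one}).

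2. For each half-axis, $P(\zeta)$ or $P(\zeta)-\zeta$ is a constant, necessarily an integer. Then $f$ or $1/f$ is $O(e^{-c|z|})$ on nearby rays on both sides of the half-axis. By (\ref{sch}) the same holds inside the two adjacent sectors of $\C\setminus(\R\cup L)$. Apply the Phragm\'en--Lindel\"of theorem to $1/(f-1)$ near $\R$. We find that in each half-plane bounded by $L$, $f$ tends non-tangentially to $0$ or $\infty$. If the two limits were equal, the same theorem applied near $L$ would make $f$ constant. So $f\to0$ in one half-plane $\Pi$, and $f\to\infty$ in the other.

Let $z_0\in L$, $|z_0|=1$, and let $D$ be a small disk about $z_0$. Fix $z_1,z_2\in D$ on opposite sides of $L$. Let $G_r$ be a branch of $\log f(rz)$ in $D$ with $|\im G_r(z_0)|\le\pi$, and put
$$N_r=|\re G_r(z_1)|+|\re G_r(z_2)|\ge cr .$$
By (\ref{sch}) and Lemma 1, the functions $G_r/N_r$ are bounded in $D$. The real part of any limit as $r\to\infty$ is not identically zero and has opposite signs on the two sides of $L$. So each limit is non-constant and vanishes at $z_0$. By Rouch\'e's theorem, $G_r$ takes at least $cN_r$ values from $2\pi i\Z$ in the concentric disk of half the radius. It takes them on $L$, at zeros of $G_r+G_r^L$. By Schwarz's lemma, $\re G_r(z_0)=O(N_r2^{-cN_r})\to0$.

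Thus $|f|\to1$ along $L$. By the Phragm\'en--Lindel\"of theorem, $f$ is bounded near $\infty$ in $\Pi$, and $1/f$ in the other half-plane. The Blaschke condition gives $f=e^qQ_1/Q_2$, where $q$ is a polynomial and $Q_1,Q_2$ have genus zero and real zeros. On $L$ we have $\re q=o(|z|)$, so $q+q^L$ is constant and $T(r,ff^L)=o(r)$. But $ff^L=1$ at the $1$-points of $f$, and there are at least $cr$ of these in $|z|\le2r$. So $ff^L\equiv1$, and $f$ maps $L$ into the unit circle. This completes the proof of Theorem 2.
\vspace{.1in}

{\em Proof of Theorem 3.} The property of not mapping a given line into a circle is detected by one cross-ratio, so it survives small perturbations.

Let the lines be distinct, with directions $\theta_j$. For a point $o$ on none of them and $b\in\C\setminus\{0\}$, write
$$L_j=\{o+e^{i\theta_j}(s+ik_j):s\in\R\},\qquad be^{-2i\theta_j}=X_j+iY_j .$$
The function $f_0(z)=z-o+b/(z-o)$ takes the value $a_j=e^{i\theta_j}(Y_j/k_j+2ik_j)$ where $s^2-(Y_j/k_j)s+X_j+k_j^2=0$. For a non-empty open set of pairs $(o,b)$, each of these three equations has two distinct real roots. The $a_j$ are then distinct. No $L_j$ is mapped into a circle, for the reflection in such a line would permute the critical points $o\pm\sqrt b$ and so fix $o$.

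Put $P_1=(a_2-a_3)(z-o)(f_0-a_1)$, and define $P_2,P_3$ cyclically. Then $P_1+P_2+P_3=0$, and $e^{-i\varphi_j}P_j$ is real on $L_j$, where $\varphi_1=\arg(a_2-a_3)+2\theta_1$, and so on. We can choose $(o,b)$ so that for each $n\geq0$ the three lines $\Lambda_{j,n}=e^{i(\varphi_j-n\theta_j)}\R$ are distinct.

Indeed, this excludes countably many values of the angles of the triangle $a_1a_2a_3$. The $a_j$ are rational in the real parameters, so it suffices to show that no angle is constant modulo $\pi$ for all $(o,b)$. As $a_j\to\infty$ when $o$ approaches $L_j$ and $Y_j\neq0$, a constant angle would be $0$. The $a_j$ would then always be collinear. Number the lines so that $L_2$ and $L_3$ are not perpendicular. Letting $o$ tend to a generic point of $L_1$, we would find $a_3-a_2$ parallel to $L_1$ for all $b$. But its direction varies with $b$. If $\theta_2=\theta_3$, then $a_3-a_2=e^{i\theta_2}(k_2-k_3)(Y_2/(k_2k_3)-2i)$. If $L_2$ and $L_3$ are not parallel, then $Y_2$ and $Y_3$ can be prescribed independently.

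Fix $p_j\in L_j$. For each $n\ge3$ there are polynomials
$$P_{j,n}=\sum_{k=0}^nc_{j,k}(z-p_j)^k,\qquad c_{j,k}\in\Lambda_{j,k},\quad c_{j,n}\ne0,$$
with $P_{1,n}+P_{2,n}+P_{3,n}=0$. One finds the coefficients from the top down, since any two of the lines $\Lambda_{1,k},\Lambda_{2,k},\Lambda_{3,k}$ span $\C$ over $\R$. Put $F_j=P_j+\sum_{n\ge3}t_nP_{j,n}$, choosing $t_n>0$ successively and very small. Adding a small real polynomial of degree $n$ to a real polynomial of degree $n-1$ with simple real zeros gives $n$ simple real zeros. So the zeros of all partial sums of $F_j$ are simple and lie on $L_j$. If the $t_n$ decrease fast enough, the $F_j$ are entire of order zero with infinitely many zeros, all on $L_j$. Also $f=-F_1/F_2$ is close to $-P_1/P_2$, so it maps no $L_j$ into a circle. As $F_1,F_2$ have at most one common zero, $f$ is transcendental. Having order zero, it is not of the form (\ref{two}).

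Now let $L_1=L_2=\R$ and $L_3=\{\im z=h\}$, $h>0$. Let $k$ be a small real entire function which is the Fourier transform of a smooth function supported in $[-1,1]$. Put
$$G(z)=\cos2z+(\cos z-\cosh h)k(z),\quad\Theta(z)=\frac{G(z-ih)}{G(z+ih)},\quad f=\frac{1-e^{iz}\Theta}{1-\Theta}.$$
By Rouch\'e's theorem, $G$ has exactly one zero in each strip $n\pi/2\le\re z\le(n+1)\pi/2$, and by symmetry it is real. So $|\Theta|<1$ in $H^+$ and $|\Theta|>1$ in $H^-$, and the zeros and poles of $f$ are real. We have $\Theta=1$ on $2\pi\Z$ and $f-1=\Theta(1-e^{iz})/(1-\Theta)$. So the $1$-points of $f$ are the zeros of $\Theta$, which lie on $L_3$.

Let $f_0$ be the function obtained for $k=0$. It has zeros and poles on $\R$, and $f_0/f_0^*=e^{iz}$, so $f_0(\R)$ lies in no circle. The residues of $1/(f_0-1)$ at $z_n=\pi/4+n\pi/2+ih$ are proportional to $1/(1-e^{iz_n})$. Their arguments are not all equal modulo $\pi$, so $f_0(L_3)$ lies in no circle. Both properties persist for small $k$.

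Finally, let $k\not\equiv0$. Then $f\ne f_0$, because a function of exponential type at most $1$ cannot vanish at all zeros of $\cos2z$ unless it is zero. On $L_3$ the difference $f-f_0$ decays faster than every power. If $f$ had the form (\ref{two}), then $\alpha$ would be purely imaginary, since $f$ has infinitely many $1$-points on $L_3$. But a non-zero quotient of exponential polynomials with purely imaginary exponents cannot decay so fast on a horizontal line. This completes the proof of Theorem 3.

\end{document}
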